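# Stability, ringdown and superradiance of a lattice acoustic black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and hardware runs indicate that a lattice fluid can form an acoustic black hole. We prove that one can. For every rotation rate we give a nearest-neighbour collide-and-stream rule on a finite square lattice whose nonlinear dynamics has an exact, exponentially attracting steady state with a horizon and an ergoregion. The perturbations need have no symmetry, and the guaranteed decay rate is independent of the cell size $h$. The horizon is detached from the absorber and has a single surface gravity, up to $O(h)$. The fluid is fed by a uniform supply of strength $\Lambda$. As $h\to0$ and then $\Lambda\to0$, every oscillating quasinormal frequency of the draining bathtub, including $m=1$ and the overtones, is a limit of eigenfrequencies of the update rule. The reflection coefficient of travelling waves converges as well. A sufficiently large finite lattice therefore returns an amplified wave, although its absorbers are at rest. We do not estimate the lattice size required.

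---

***Introduction.*** Sound in a moving fluid propagates on an effective Lorentzian geometry, which has a horizon where the inflow becomes supersonic [1,2]. The standard rotating example is the draining bathtub, whose quasinormal modes and superradiance are well studied [3–5].

Flachi recently obtained such a geometry from a D2Q9 lattice-Boltzmann (LB) rule [6]. The measured $m=2,3,4$ frequencies agree with the bathtub to a few percent without rotation and to about ten percent with it. The horizon, however, stays in a layer two to three cells thick at the edge of the absorber. It carries two surface gravities, whose ratio grows under refinement. The $m=1$ mode could not be measured, and superradiance was left open.

Two later papers use a 25-velocity shallow-water rule, in software [7] and on a chip [8]. They detach the horizon from the sink, hold it for about $10^5$ ticks, and measure an outward energy flux next to it in the superradiant band. The reflection coefficient remained out of reach, because viscosity consumes the extracted energy before a travelling wave forms [7].

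All these results are measurements at finite resolution over a finite time. They leave three questions. Can a lattice hole persist for all time? Does its spectrum converge to that of the bathtub? Can it amplify a travelling wave? We answer all three affirmatively for one family of rules. We know of no earlier proof of these statements for a lattice fluid. For the stability of continuum transonic nozzle flows, see Ref. [9].

Several ingredients are borrowed. The rule is a vectorial LB scheme [10–12], and the body force follows Ref. [6]. The treatment of quasinormal modes as eigenvalues on Sobolev spaces extending to or across the horizon is due to Vasy and Warnick [13,14]. Resonances were obtained as viscosity limits, in other settings, in Refs. [15,16].

***The lattice model.*** We set the sound speed and the drain strength to one. The bathtub is then $\mathbf v_{\rm db}=(-\hat{\mathbf r}+B\hat{\boldsymbol\theta})/r$, with horizon radius $1$ and $\Omega_H=B$. The cell size is $h$ and a tick lasts $\delta t=ch$, so $c$ is the sound speed in cells per tick.

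We use the nine D2Q9 velocities $\mathbf e_i$, with weights $w_i=4/9$ (rest), $1/9$ (axial) and $1/36$ (diagonal). The usual scalar equilibrium is linearly unstable above Mach number $\sqrt3-1$ [17]. We therefore let each population $f_i\in\mathbb R^3$ carry both mass and momentum:

$$U=(\rho,\rho\mathbf u)=\sum_if_i,\qquad F^a(U)=(\rho u_a,\ \rho u_a\mathbf u+\rho\,\hat{\mathbf x}_a),\qquad f_i^{\rm eq}=w_i\,[\,U+3c\,\mathbf e_i\!\cdot\!\mathbf F(U)\,].$$

For any relaxation time $\tau>1/2$, the rule is

$$\begin{aligned}\text{collide:}\quad&f_i^\star=f_i-\tau^{-1}(f_i-f_i^{\rm eq})+\delta t\,w_i\,S(\mathbf x,U),\\ \text{stream:}\quad&f_i(\mathbf x+h\mathbf e_i,\,t+\delta t)=f_i^\star(\mathbf x,t).\end{aligned}\tag{1}$$

To define the source, take any $B>0$ and $0<\Lambda\le1/(2B)$, and put

$$\mathbf v=\Big(\Lambda r-\frac1r\Big)\hat{\mathbf r}+\frac Br\,\hat{\boldsymbol\theta},\qquad r_{h,c}=\frac{\sqrt{1+4\Lambda}\mp1}{2\Lambda}.\tag{2}$$

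This describes a basin under uniform rain, which drains at the centre and spills over far away. The inflow is sonic at the black-hole horizon $r_h$. The outflow is sonic at $r_c$, the analogue of a cosmological horizon. As $\Lambda\to0$, $r_h\to1$ and $r_c\to\infty$.

Equation (2) is used on a neighbourhood of the annulus $\mathcal A=\{r_h/2\le r\le2r_c\}$. Elsewhere $\mathbf v$ is cut off smoothly, so that it vanishes near the origin and for $r\ge3r_c$. The box is periodic, of side $8r_c$, with an odd number of cells per side. With $\bar U=(1,\mathbf v)$,

$$S=q\,\bar U+(0,\rho\mathbf g)-\sigma\,(U-\bar U),\qquad q=\nabla\!\cdot\!\mathbf v,\qquad\mathbf g=\mathbf v\!\cdot\!\nabla\mathbf v.\tag{3}$$

On $\mathcal A$ the supply is $q=2\Lambda$, and the force is radial, $g_r=\Lambda^2r-(1+B^2)/r^3$. The absorber is $\sigma=\sigma_0\chi(r)$. Here $\chi\ge0$ is smooth, vanishes near $[r_h,r_c]$, and equals one outside $\mathcal A$. It is a friction fixed in the lattice frame.

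As in Ref. [6], the sources are chosen so that the target flow solves the steady continuum equations, $\nabla\cdot\mathbf F(\bar U)=S(\mathbf x,\bar U)$. What needs proof is that the lattice has a nearby steady state, that this state attracts, and that waves on it behave as on a black hole.

Lattice fields are identified with their trigonometric interpolants, and $\|\cdot\|_s$ is the $H^s$ Sobolev norm on the box. The parameters are chosen in the following order:

1. Fix $B$, $\Lambda$, $\tau$ and a frequency window $|\omega|\le Z$, with $Z\ge\Lambda$.
2. Take the integer $s$ large, then $\sigma_0$ large, then $c$ small.
3. Take any sufficiently small $h$.

Constants $C$ do not depend on $h$. In particular, the collision rule stays fixed while the hole grows in cells.

***Emergent horizon and stability.*** We call $\omega$ an *eigenfrequency* if $e^{-i\omega\delta t}$ is an eigenvalue of the Jacobian of the update (1) at the steady state.

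**Theorem 1.** *The rule (1) has an exact fixed point $f^h$ with $\|f^h-f^{\rm eq}(\bar U)\|_{s+1}\le Ch$. All its eigenfrequencies satisfy ${\rm Im}\,\omega<-\Lambda/2$. If $\|f(0)-f^h\|_{s+1}\le h^{2/3}$, then at every later tick*

$$\|f(t)-f^h\|_{s-1}\le C\,|\ln h|\,e^{-\Lambda t/2}\,\|f(0)-f^h\|_{s+1}.\tag{4}$$

*In particular, the lattice started from $f^{\rm eq}(\bar U)$ converges to $f^h$.*

The proof occupies Appendices A–C.

The geometry can now be read from the steady velocity $\mathbf u$. By Sobolev embedding, $\mathbf u-\mathbf v=O(h)$ in $C^2$. Since $\partial_rv_r=\Lambda+r^{-2}>0$, the implicit function theorem makes the sonic surface $u_r=-1$ in $\mathcal A$ a single closed curve. At every point of it,

$$r=r_h+O(h),\qquad\kappa\equiv\partial_ru_r=\Lambda+r_h^{-2}+O(h),\qquad\frac{u_\theta}r=\frac B{r_h^2}+O(h).\tag{5}$$

The largest radial speed of a sound signal is $1+u_r$. In $\mathcal A$ this is negative for $r<r_h-Ch$ and positive for $r>r_h+Ch$. The event horizon of the realised metric thus lies within a bounded number of cells of the sonic curve. The ergosurface $|\mathbf u|=1$ is likewise within $O(h)$ of its continuum position.

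The supersonic layer between horizon and absorber is of order $1/h$ cells wide. The velocity gradient converges uniformly across the horizon, so the hole has one surface gravity, which tends to the bathtub value $1$ as $\Lambda\to0$.

***Quasinormal frequencies.*** To probe the hole, modulate the supply:

$$q\to q+\epsilon\,{\rm Re}\big[a(r)e^{i(m\theta-\omega t)}\big],\tag{6}$$

where $a$ is smooth and supported in $1<r<r_c$. Let $W_h(\omega)e^{-i\omega t}$ be the linear response of $U$. It is a rational function of $e^{-i\omega\delta t}$, and its poles are eigenfrequencies.

Let $W_\Lambda$ and $W_{\rm db}$ be the retarded responses of the inviscid flow (2) and of the unbounded bathtub, continued analytically in $\omega$. The poles of $W_{\rm db}$ are the quasinormal frequencies of Refs. [4,5].

**Theorem 2.** *(a) On compact subsets of $\{|\omega|\le Z\}$ that avoid a certain finite set, $W_h=W_\Lambda+O(h)$, uniformly in space.*

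*(b) As $\Lambda\to0$, $W_\Lambda\to W_{\rm db}$. The convergence is locally uniform in $r>1$, and in $\omega$ away from the half-line $-i[0,\infty)$ and a discrete set.*

*(c) Let $\omega_*$ be any quasinormal frequency of the bathtub with ${\rm Re}\,\omega_*\ne0$, and take $Z>|\omega_*|$. Every disc about $\omega_*$ contains a lattice eigenfrequency once $\Lambda$, and then $h$, is small enough. The total residue of the probe signal at these eigenfrequencies converges to the bathtub residue.*

Parts (a) and (b) are proved in Appendices C and D. For (c), choose the drive and a probe radius so that $\omega_*$ is a pole of the bathtub signal. Integrate $(\omega-\omega_*)^n$ times the signal round a small circle avoiding the exceptional sets. By (a) and (b), the lattice integrals converge to the bathtub ones. The latter are nonzero for some $n\ge0$, so the circle encloses a lattice pole. The case $n=0$ gives the residues.

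The lattice also has vortical modes and modes living behind the horizons. The same integrals show that their total contribution to the probe signal vanishes in the limit. No damped sinusoid is fitted, so $m=1$ and strongly damped overtones are covered too.

***Superradiance and the absorption frame.*** Now take $\omega>0$, with $a\ge0$ concentrated on a narrow ring. By Theorem 1 transients decay, so $W_h$ is the response that the running lattice reaches under a weak drive.

Choose a probe ring between $r=1$ and the drive. Both rings may lie arbitrarily far out, where the wave travels. With primes denoting perturbations and $\mathbf j=\rho\mathbf u$, the energy flux of harmonic $m$ is

$$I=\pi r\,{\rm Re}\big[\,\overline{(\rho'+\mathbf v\!\cdot\!\mathbf u')}\;j_r'\,\big].\tag{7}$$

On the probe ring, match the two amplitudes in (7) to a superposition of the bathtub waves of unit flux that are purely ingoing and purely outgoing at infinity. The outgoing coefficient divided by the ingoing one is the lattice reflection coefficient $R_h$.

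**Theorem 3.** *For every $m$ and every $\omega>0$,*

$$\lim_{\Lambda\to0}\,\lim_{h\to0}R_h(\omega,m)=R_{\rm db}(\omega,m).$$

*Hence, for $\Lambda$ and then $h$ small enough, $|R_h|>1$ and $I>0$ if $\omega<mB$, while $|R_h|<1$ and $I<0$ if $\omega>mB$.*

The proof is in Appendix D. The band and the limiting gain are the known continuum ones [3,4]. What is new is that a finite lattice attains them to any prescribed accuracy.

Between the horizons, $W_\Lambda$ does not depend on the absorber. In the notation of Ref. [6], the absorption-frame parameter is therefore $\alpha=0$, although the absorber is at rest. This was anticipated in Ref. [6] for a buffer several wavelengths deep, and seen in the near field in Ref. [7]. Here the buffer may be any fixed fraction of $r_h$, however small compared with the wavelength.

***Discussion.*** A local deterministic rule on a finite lattice can hold a rotating acoustic black hole for all time. It can also reproduce the bathtub's horizon, oscillating quasinormal spectrum and superradiant gain to arbitrary accuracy. The cell-scale horizon of Ref. [6] and the loss of far-field gain in Ref. [7] are thus not forced by discreteness.

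The result has definite limits. It concerns the rule (1), with 27 real numbers per cell, and makes no claim about the rules of Refs. [6–8]. Attraction is proved only near the steady state. The supply exerts a weak drag, which damps sound at rate $\Lambda$. The proof uses this drag at the light rings, so the limits must be taken in the stated order. Finally, the thresholds on $c$ and $h$ come from compactness arguments and are not explicit. Finding the smallest lattice that shows far-field gain remains a numerical question.

## Appendix A: Ray tracing and the energy estimate

Let $LW=-\nabla\cdot(\mathbf F'W)+S'W$, where $\mathbf F'$ and $S'$ are the Jacobians at $\bar U$. Put $z=-i\omega$. In the variables $(\rho',\mathbf u')$, the equation $\partial_tW=LW$ reads

$$\begin{aligned}(\partial_t+\mathbf v\!\cdot\!\nabla+q+\sigma)\rho'+\nabla\!\cdot\!\mathbf u'&=0,\\(\partial_t+\mathbf v\!\cdot\!\nabla+q+\sigma)\mathbf u'+\mathbf u'\!\cdot\!\nabla\mathbf v+\nabla\rho'&=0.\end{aligned}\tag{A1}$$

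Define $\mathcal Z=\{{\rm Re}\,z\ge-\Lambda/2\}\cup\{|z|\le Z\}$. For $0\le\nu\le1$, set

$$\|W\|_X=\|(1-\nu\Delta)^{1/2}W\|_s,\qquad\|\Phi\|_Y=\|(1-\nu\Delta)^{-1/2}\Phi\|_s.$$

Then $\|\Phi\|_{s-1}\le\|\Phi\|_Y\le\min(\|\Phi\|_s,\ \nu^{-1/2}\|\Phi\|_{s-1})$. Each estimate below holds for every large $s$. We choose $\sigma_0$ and $c$ to serve the indices $s-2,\dots,s+1$ simultaneously.

**Lemma 1.** *Uniformly for $z\in\mathcal Z$, small $\nu\ge0$ and smooth $W$,*

$$\|W\|_X\le C\big(\|(z-L-\nu\Delta)W\|_Y+\|W\|_{s-1}\big).\tag{A2}$$

*Proof. Decoupling.* The system (A1) is symmetric. Its characteristic frequencies $\lambda_j=\mathbf v\cdot\boldsymbol\xi+j|\boldsymbol\xi|$, $j=0,\pm1$, are simple, with eigenvectors $(0,\hat{\boldsymbol\xi}^\perp)$ and $(1,\pm\hat{\boldsymbol\xi})/\sqrt2$.

An elliptic pseudodifferential operator $T$ of order zero therefore diagonalises $L$ modulo order $-1$ [18]. One first conjugates by an operator, unitary modulo smoothing, that diagonalises the principal symbol. A correction of order $-1$, with entries proportional to $(\lambda_j-\lambda_l)^{-1}$, then removes the off-diagonal terms of order zero and leaves the diagonal ones unchanged.

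The Hermitian part of the generator of (A1) is $-q/2-\sigma-{\rm diag}(0,\Sigma)$, where $\Sigma$ is the symmetric part of $\nabla\mathbf v$. Along the Hamiltonian rays of any $\lambda_j$,

$$\varsigma\equiv\frac d{dt}\ln|\boldsymbol\xi|=-\hat{\boldsymbol\xi}\cdot\Sigma\hat{\boldsymbol\xi}.$$

Let $E={\rm diag}(E_j)\,T$, where $E_j$ has symbol $|\boldsymbol\xi|^se^{G_j(\mathbf x,\hat{\boldsymbol\xi})}$. After conjugation by $E$, the Hermitian part of $L$ is diagonal to leading order, with symbols

$$\beta_\pm=-\tfrac12q-\sigma+(s+\tfrac12)\varsigma+\dot G_\pm,\qquad\beta_0=-\tfrac32q-\sigma+(s-1)\varsigma+\dot G_0.\tag{A3}$$

A dot is the derivative along rays. We claim that:

- (i) one choice of the $G_j$ gives $\beta_j<-\Lambda/2$ everywhere;
- (ii) another choice gives $\beta_j<-Z$ wherever $\lambda_j=0$.

It suffices to prove this over $\mathcal A$ with $\sigma$ omitted, because a large $\sigma_0$ then handles the rest of the box.

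*Choice of weights.* We use a duality argument in the manner of Ref. [19]. Let $M$ be a compact set of unit covectors and $b$ a continuous function on it. By the Hahn–Banach theorem, either some smooth $G$ has $b+\dot G<0$ on $M$, or some probability measure on $M$ annihilates every $\dot G$ and has $\int b\ge0$. Such a measure is invariant, so almost every ray stays in $M$ and is recurrent. By the ergodic theorem, we need only bound time averages along recurrent rays in $\mathcal A$.

On these rays, $\lambda_j$ and the angular momentum $m$ are conserved. There are two cases.

If $(m,\lambda_j)\ne0$, then $(m^2+\lambda_j^2)^{1/2}/|\boldsymbol\xi|$ is nonzero and depends only on the unit covector. So $|\boldsymbol\xi|$ is recurrent too, and $\varsigma$ averages to zero.

If $m=\lambda_j=0$, the covector stays radial, and $\varsigma=-\partial_rv_r\le-\Lambda$. This is the redshift.

In both cases the average of (A3) is at most $-\Lambda$, which proves (i). In the second case it is at most $-s\Lambda$. So (ii) follows for $s>Z/\Lambda$, provided no recurrent ray has $\lambda_j=0$ and $m\ne0$.

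For $j=0$ we have $\dot r=v_r$, so a recurrent ray lies on $r=\Lambda^{-1/2}$. There $\lambda_0=mB\Lambda\ne0$.

For $j=\pm1$, the zero-frequency rays are, up to parametrisation, those of the Hamiltonian $\tfrac r2[|\boldsymbol\xi|^2-(\mathbf v\cdot\boldsymbol\xi)^2]$. They obey

$$r'^2=m^2(|\mathbf v|^2-1),\qquad r''=\tfrac12m^2\partial_r|\mathbf v|^2.$$

The function $|\mathbf v|^2=\Lambda^2r^2-2\Lambda+(1+B^2)/r^2$ is strictly convex. Its minimum, at a radius $r_*$, equals $2\Lambda(\sqrt{1+B^2}-1)<1$, so these rays never reach $r_*$. Hence $(r-r_*)r'$ increases strictly, which excludes recurrence.

*The estimate.* Put $\Phi=(z-L-\nu\Delta)W$. We have $|\langle E\Phi,EW\rangle|\le C\|\Phi\|_Y\|W\|_X$. For ${\rm Re}\,z\ge-\Lambda/2$, choice (i) and Gårding's inequality give

$${\rm Re}\langle E\Phi,EW\rangle\ge C^{-1}\big(\|W\|_s^2+\nu\|W\|_{s+1}^2\big)-C\nu\|W\|_s^2-C\|W\|_{s-1}^2.$$

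This yields (A2) for small $\nu$.

For $|z|\le Z$, use choice (ii). By compactness, $-Z-\beta_j+K\lambda_j^2/|\boldsymbol\xi|^2>0$ everywhere for some large $K$. The same lower bound then holds after adding $K\|ELW\|_{-1}^2$ on the left. By the equation, the added term is at most $C(\|\Phi\|_{s-1}^2+\|W\|_{s-1}^2+\nu^2\|W\|_{s+1}^2)$. Its last part is absorbed for small $\nu$. ∎

Take $\nu=0$. Smooth functions are a core for $L$ on $H^s$, by Friedrichs' mollifier lemma, so (A2) makes $z-L$ semi-Fredholm on the connected set $\mathcal Z$. It is invertible for large real $z$, since (A1) is symmetric hyperbolic. By analytic Fredholm theory, $(z-L)^{-1}$ is meromorphic near $\mathcal Z$. Its poles are eigenvalues, and finitely many lie in $|z|\le Z$.

## Appendix B: Absence of growing modes

**Lemma 2.** *On $H^s$, the operator $L$ has no eigenvalue with ${\rm Re}\,z>-\Lambda$.*

*Proof. Reduction to a radial equation.* Let $LW=zW$. Between the horizons, the vorticity $\zeta$ of $\mathbf u'$ satisfies $(z+4\Lambda+\mathbf v\cdot\nabla)\zeta=0$. Backward streamlines stay in this region and $\zeta$ is bounded, so $\zeta=0$.

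Equation (A1) then gives $\mathbf u'=\nabla\phi$, with the single-valued potential $\phi=-(\rho'+\mathbf v\cdot\mathbf u')/(z+2\Lambda)$, and

$$(z+2\Lambda+\mathbf v\!\cdot\!\nabla)^2\phi=\Delta\phi.$$

For the harmonic $e^{im\theta}$, define

$$x=r^2,\qquad P=x(1-v_r^2)=\Lambda^2(x-x_h)(x_c-x),\qquad\tilde\omega=\omega+i\Lambda,\qquad\varpi=\tilde\omega-mB/x.$$

Put $dy=dx/(2P)$ and $\phi=\psi\exp(-i\int rv_r\varpi\,dy)$. The horizons move to $y=\mp\infty$, and

$$\psi_{yy}+Q\psi=0,\qquad xQ=(\tilde\omega x-mB)^2-(m^2+\Lambda^2x)P.\tag{B1}$$

Let $k_{h,c}$ be the values of $r\varpi$ at the two horizons. Since $Q$ approaches its limits exponentially, there are Jost solutions $\psi_h\sim e^{-ik_hy}$ at $-\infty$ and $\psi_c\sim e^{ik_cy}$ at $+\infty$. They are holomorphic near ${\rm Im}\,\tilde\omega\ge0$ and continuous in $B$.

Our eigenfunction has ${\rm Im}\,\tilde\omega>0$ and bounded $\phi$, so $\psi$ decays at both ends. It therefore vanishes unless the Wronskian of $\psi_h$ and $\psi_c$ does. We show that the Wronskian has no zero in ${\rm Im}\,\tilde\omega\ge0$.

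*No real zeros.* Suppose $\tilde\omega$ is real and $\psi\neq0$ is proportional to both Jost solutions. Write $\bar\psi\psi_y=p+iJ$. Then $p\to0$ at both ends, and $J$ is constant:

$$J=-k_h|\psi(-\infty)|^2=k_c|\psi(+\infty)|^2.$$

If $J=0$, then $\varpi\equiv0$ and $Q<0$. So $p_y=|\psi_y|^2-Q|\psi|^2>0$, a contradiction.

Otherwise $k_hk_c<0$. Then $m\neq0$, and $\varpi$ vanishes between the horizons. The cubic $xQ$ is negative at that point, positive at both horizons, and nonnegative at $x=-m^2/\Lambda^2$. Hence

$$xQ=\Lambda^4(x+n)(x-x_1)(x-x_2),\qquad x_h<x_1<x_2<x_c,\qquad n\ge\Lambda^{-2}.$$

Using $\partial_x[P/(x-x_0)]=-P(x_0)/(x-x_0)^2-\Lambda^2$ and $P(0)=-1$, we find, wherever $Q>0$,

$$\frac{\partial_y^2\ln Q}{4P}=-\sum_{l=1,2}\frac{P(x_l)}{(x-x_l)^2}+\frac{|P(-n)|}{(x+n)^2}-\frac1{x^2}-2\Lambda^2.\tag{B2}$$

This is negative, because $P(x_l)>0$ and

$$|P(-n)|=\Lambda^2n^2+(1+2\Lambda)n+1\le2\Lambda^2n^2+4\sqrt2\,\Lambda n+1\le(x+n)^2\big(2\Lambda^2+x^{-2}\big).$$

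So $\ell=Q^{-1/2}$ is strictly convex in $y$ on $x<x_1$. Since $\ell_y\to0$ at $-\infty$, we have $\ell_y>0$ there.

Equation (B1) gives the identity

$$\partial_y\big(\ell|\psi_y|^2+|\psi|^2/\ell-\ell_yp\big)=-\ell_{yy}\,p.$$

The sum of the first two terms in the bracket is at least $2|J|$, and tends to $2|J|$ at $-\infty$. Integrating,

$$\ell_yp\ge w\equiv\int_{-\infty}^y\ell_{yy}\,p\,dy.$$

Therefore $(w/\ell_y)_y=\ell_{yy}(\ell_yp-w)/\ell_y^2\ge0$. Also $|w/\ell_y|\le\sup_{y'<y}|p|$, which tends to zero at $-\infty$. It follows that $w\ge0$, and so $p\ge0$ up to $x_1$. This step is in the spirit of the invariant-disc estimates of Ref. [20].

The same argument from $+\infty$ gives $p\le0$ at $x_2$. But $p$ increases strictly between $x_1$ and $x_2$, where $Q<0$. This is a contradiction.

*No complex zeros.* At a zero with ${\rm Im}\,\tilde\omega>0$, multiply (B1) by $\bar\psi$ and integrate:

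$$\int x\,(\tilde\omega-mB/x)^2|\psi|^2dy=\int\Big(|\psi_y|^2+\frac{(m^2+\Lambda^2x)P}{x}|\psi|^2\Big)dy>0.$$

This is a quadratic equation for $\tilde\omega$ with real coefficients. The product of its conjugate roots gives $|\tilde\omega|<|m|B/x_h$. Thus there are no zeros at $B=0$. As $B$ increases, none can enter from infinity or across the real axis. By the argument principle there are none for any $B$, as in the continuity argument used for Kerr [21]. Hence $W=0$ between the horizons.

*Behind the horizons.* Let $d$ be smooth and positive behind each horizon, and equal to the distance from that horizon within $\mathcal A$. Multiply (A1) by $d^{-2N}(\bar\rho',\bar{\mathbf u}')$ and integrate over the region behind the horizon. For $s>N+3$ we have $W=O(d^{N+1})$, so no boundary term arises.

In $\mathcal A$, all characteristic speeds along $\nabla d$ are at least $|v_r|-1\ge\Lambda d$. The coefficient of $d^{-2N}(|\rho'|^2+|\mathbf u'|^2)$ is therefore at least ${\rm Re}\,z+N\Lambda-C$ there. Outside $\mathcal A$ it is at least ${\rm Re}\,z+\sigma_0-C_N$. Both are positive if $N$, and then $\sigma_0$, is large. Thus $W=0$ everywhere. ∎

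## Appendix C: From the continuum to the lattice

*Elimination of the populations.* Let $\mathsf I$ denote trigonometric interpolation, with $h\mathbf k\in(-\pi,\pi)^2$. For $s>1$ it obeys the standard bounds [22]

$$\|\mathsf Iw\|_s\le C\|w\|_s,\qquad\|\mathsf Iw-w\|_s\le Ch\|w\|_{s+1}.$$

For time dependence $e^{zt}$, the Fourier transform of (1) is

$$f_i=w_i\gamma_i\,[\,U+3c\,\mathbf e_i\!\cdot\!\mathbf F+\tau\delta t\,S\,],\qquad\gamma_i=\frac1{1+\tau(e^{p_i}-1)},\qquad p_i=z\delta t+ih\,\mathbf k\!\cdot\!\mathbf e_i.\tag{C1}$$

This holds exactly for fixed points, with $z=0$. It holds for the linearised rule with all fields replaced by their variations.

We may restrict $z\in\mathcal Z$ to $|{\rm Im}\,z|\delta t\le\pi$ and ${\rm Re}\,z\,\delta t\le C$, because the Jacobian of (1) is bounded. The $\gamma_i$ are then bounded, since their pole lies at $|e^{p_i}|=|1-1/\tau|<1$. Summing (C1) gives the equivalent equation

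$$d_hU+\mathbf b\cdot\mathbf F-\bar\gamma S=0,\tag{C2}$$

$$\bar\gamma=\sum_iw_i\gamma_i,\qquad d_h=\frac{1-\bar\gamma}{\tau\delta t},\qquad\mathbf b=-\frac3{\tau h}\sum_iw_i\gamma_i\mathbf e_i.$$

Put

$$\nu=\frac{(\tau-\frac12)h}{3c},\qquad\varepsilon=|z|\delta t+h^2k^2.$$

Expand $\gamma_i=1-\tau p_i+\tau(\tau-\frac12)p_i^2+O(p_i^3)$, and use the symmetry $\mathbf e_i\to-\mathbf e_i$. This gives

$$d_h=z+\nu k^2+O(\varepsilon^2/\delta t),\qquad\mathbf b=i\mathbf k+O(\varepsilon k),\qquad\bar\gamma=1+O(\varepsilon).$$

Let $\Gamma=2Z+1$, so that $|z+\Gamma+\nu k^2|\ge\max(1,|z|,\nu k^2)$. Throughout the Brillouin zone, the multiplier

$$\mu=\frac{z+\Gamma+\nu k^2}{d_h+\Gamma}$$

is nonzero and equals $1+O(\varepsilon)$. For small $\varepsilon$ this follows from the expansion. For the remaining values, note that ${\rm Re}\,p_i\ge0$ and $e^{p_i}\neq1$ imply

$${\rm Re}\,\frac1{1-\gamma_i}=1+\frac1\tau\,{\rm Re}\,\frac1{e^{p_i}-1}\ge1-\frac1{2\tau}>0.$$

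So, for ${\rm Re}\,z\ge0$, $1-\bar\gamma$ vanishes only when every $e^{p_i}=1$, that is, at $\varepsilon=0$. By compactness it is bounded away from zero when $\varepsilon$ is. This persists for ${\rm Re}\,z\ge-Z$ and small $\delta t$. None of these constants depends on $c\le1$.

*The lattice estimate.* Multiply (C2) by $\mu$ and linearise at $\bar U$. The resulting operator is

$$\mathcal D_hW=(z-\nu\Delta)W+(1-\mu)\Gamma W+\mu\mathbf b\cdot\mathsf I(\mathbf F'W)-\mu\bar\gamma\,\mathsf I(S'W).$$

Write $\Phi=\mathcal D_hW$. Solving for $(z+\Gamma-\nu\Delta)W$ gives

$$|z|\,\|W\|_s\le C(\|W\|_{s+1}+\|\Phi\|_s).\tag{C3}$$

Since $\varepsilon\le Ch(|z|+k)$, the multiplier and interpolation bounds give

$$\|\Phi-(z-L-\nu\Delta)W\|_{s-1}\le Ch\,(\|W\|_{s+1}+|z|\,\|W\|_s).\tag{C4}$$

Both inequalities also hold with $s$ lowered by one.

Lattice functions have $k\le C/h$, so $\|\Phi\|_s\le C\nu^{1/2}h^{-1}\|\Phi\|_Y$. Combining this with (C3), the difference in (C4) has $Y$ norm at most

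$$C\,(h/\nu)\,\|W\|_X+C\|\Phi\|_Y.$$

Now $h/\nu=3c/(\tau-\frac12)$. We fix $c$ so small that the first term is absorbed in Lemma 1. For small $h$, this leaves

$$\|W\|_X\le C(\|\Phi\|_Y+\|W\|_{s-1}).$$

Let $\mathcal Z'$ be the half-plane ${\rm Re}\,z\ge-\Lambda/2$, together with any compact part of the disc $|z|\le Z$ that contains no eigenvalue of $L$ on $H^{s-2}$. On $\mathcal Z'$ the last term can be dropped.

Indeed, otherwise there is a sequence $h\to0$ with $\|W\|_X=1$ and $\|\Phi\|_Y\to0$. Then $\|W\|_{s-1}$ is bounded below, so $z$ is bounded by (C3). A subsequence converges weakly in $H^s$, and strongly in $H^{s-1}$, to a nonzero limit. By (C4) with $s$ lowered by one, this limit is an eigenfunction of $L$. That contradicts Lemma 2 or the choice of $\mathcal Z'$.

Thus the finite matrix $\mathcal D_h$ is invertible on $\mathcal Z'$, and

$$\|W\|_s+|z|\,\|W\|_{s-1}\le C\min\big(\|\Phi\|_s,\ h^{-1/2}\|\Phi\|_{s-1}\big).\tag{C5}$$

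*Steady state.* Put $U=\mathsf I\bar U+V$ and $z=0$. Since $S$ is affine in $U$, Eq. (C2) becomes

$$\mathcal D_hV=\Phi_0-\mu\mathbf b\cdot\mathsf I\,\mathbf N(V),\qquad\mathbf N(V)=\mathbf F(\bar U+V)-\mathbf F(\bar U)-\mathbf F'V.$$

The residual $\Phi_0$ is $O(h)$ in every Sobolev norm, because $\bar U$ is a smooth steady solution of the continuum equations.

Apply (C5) at index $s+1$, and use that $H^{s+1}$ is an algebra. The term $\mathcal D_h^{-1}\Phi_0$ is $O(h)$. On a ball of radius $Ch$, the nonlinear term has Lipschitz constant $O(h^{-1/2}h)$. The contraction principle gives a real solution with $\|V\|_{s+1}\le Ch$. Equation (C1) then gives the fixed point $f^h$, with the bound stated in Theorem 1.

Linearising at $f^h$ instead of $\bar U$ changes $\mathcal D_hW$ by $O(h\|W\|_s)$ in $H^{s-1}$. This is absorbed in (C5), which therefore holds for the true linearisation. We use that linearisation from now on. By (C1), an eigenvector with $W=0$ vanishes. Hence no eigenfrequency has ${\rm Im}\,\omega\ge-\Lambda/2$.

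*Attraction.* Let $\varphi=f(0)-f^h$ and $W(t)=\sum_i(f_i-f_i^h)$. Let $\mathbf N$ now be the quadratic remainder about the fixed point. The transform $\hat W=\delta t\sum_{t\ge0}e^{-zt}W(t)$ satisfies

$$\mathcal D_h\hat W=\mu\sum_i\gamma_ie^{p_i}\varphi_i-\mu\mathbf b\cdot\mathsf I\,\widehat{\mathbf N(W)}.\tag{C6}$$

To compute $W$ up to tick $n+1$, we may set $\mathbf N=0$ after tick $n$. The transform can then be inverted on the segment ${\rm Re}\,z=-\Lambda/2$, $|{\rm Im}\,z|\le\pi/\delta t$.

Let $M_n$ be the sum of the $\ell^2H^s$ and $\ell^\infty H^{s-1}$ norms of $e^{\Lambda t/2}W$ over ticks $0,\dots,n$, with sums weighted by $\delta t$.

By (C5) at index $s+1$, the response to the first term of (C6) has $H^s$ norm at most $C\|\varphi\|_{s+1}/(1+|z|)$. This bound is square integrable on the segment, and its integral is $O(|\ln h|)\|\varphi\|_{s+1}$.

The response to the second term obeys $\|\hat W\|_s+|z|\|\hat W\|_{s-1}\le Ch^{-1/2}\|\hat{\mathbf N}\|_s$. Moreover $\|\mathbf N(W)\|_s\le C\|W\|_{s-1}\|W\|_s$ for small $\|W\|_{s-1}$, by the Moser product inequality. Plancherel's theorem and the Cauchy–Schwarz inequality in $z$ now give

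$$M_{n+1}\le C|\ln h|\,\|\varphi\|_{s+1}+Ch^{-1/2}M_n^2.$$

If $\|\varphi\|_{s+1}\le h^{2/3}$, induction gives $M_n\le2C|\ln h|\,\|\varphi\|_{s+1}$ for all $n$. Each $f_i-f_i^h$ obeys a recursion with contraction factor $|1-1/\tau|$ and forcing $O(W)$, so (4) follows. This completes the proof of Theorem 1.

*Driven response.* The drive (6) adds $S_{\rm d}=ae^{im\theta}\bar U$ to the source, so $\mathcal D_hW_h=\mu\bar\gamma\,\mathsf IS_{\rm d}$. For bounded $z\in\mathcal Z'$, (C5) bounds $\|W_h\|_s$. Then (C4), with $s$ lowered by one, gives $(z-L)W_h=S_{\rm d}+O(h)$ in $H^{s-2}$. Since $W_\Lambda=(z-L)^{-1}S_{\rm d}$, we obtain $\|W_h-W_\Lambda\|_{s-2}\le Ch$. This is Theorem 2(a).

## Appendix D: The bathtub limit and superradiance

The drive enters only the first line of (A1), so it creates no vorticity. For ${\rm Im}\,\tilde\omega>0$, the response between the horizons is thus given by the Green function of (B1). This is $\psi_h(y_<)\psi_c(y_>)$ divided by the Wronskian. The formula extends by analytic continuation and does not involve $\sigma$. To prove Theorem 2(b), it suffices to show that both solutions converge, suitably normalised, as $\Lambda\to0$.

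*Horizon solution.* In the variable $x$, $\psi_h$ is a Frobenius solution at the regular singular point $x_h$. Near that point, the coefficients of the equation are analytic in $\Lambda$, including at $\Lambda=0$. Normalised to be entire in $\omega$, $\psi_h$ therefore converges locally uniformly to the ingoing bathtub solution.

*Outer solution.* Put $\eta=(x_c-x_h)^{-1/2}$ and $D=\sqrt{1+4\Lambda}$. Define $\varrho$ by $x=x_h+\eta^{-2}\tanh^2\eta\varrho$, and let $H=(x-x_h)^{1/4}\psi$. Then $\partial_y=D(x-x_h)^{1/2}\partial_\varrho$, and (B1) becomes

$$H_{\varrho\varrho}+(K^2-\mathcal V)H=0,\qquad K=\eta k_c/D,$$

$$\mathcal V=\frac{m^2(1+B^2)}{D\,(x_h+x_c\sinh^2\eta\varrho)}-\Big(\frac{k_h^2}{D^2}+\frac14\Big)\frac{\eta^2}{\sinh^2\eta\varrho}+\frac{\eta^2}{4\cosh^2\eta\varrho}.$$

As $\Lambda\to0$ we have $\eta\to0$, $\eta^2x_c\to1$ and $K\to\omega$. The potential tends to

$$\frac{m^2(1+B^2)}{1+\varrho^2}-\frac{(\omega-mB)^2+\frac14}{\varrho^2},$$

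which is the bathtub potential in the coordinate $\varrho=\sqrt{r^2-1}$.

For $\omega\notin-i[0,\infty)$, choose $|\vartheta|<\pi/2$ with ${\rm Im}(\omega e^{i\vartheta})>0$. On the ray $\varrho\in2+e^{i\vartheta}[0,\infty)$, both $|\sinh\eta\varrho|$ and $|\cosh\eta\varrho|$ are at least $\eta\,{\rm Re}\,\varrho$. Since $x_h<1<\eta^2x_c$, we get $|\mathcal V|\le C/|\varrho|^2$ on the ray, uniformly in $\Lambda$.

The outer solution is $H=e^{iK\varrho}\Theta$, where $\Theta$ is a power series in $e^{-2\eta\varrho}$ at large ${\rm Re}\,\varrho$. Along the ray it satisfies

$$\Theta(\varrho)=1+\int_\varrho^\infty\frac{e^{2iK(\varrho'-\varrho)}-1}{2iK}\,\mathcal V(\varrho')\,\Theta(\varrho')\,d\varrho'.$$

The kernel is bounded, so the Volterra series converges uniformly. By dominated convergence, $H$ and $H_\varrho$ at $\varrho=2$ tend to those of the analytically continued outgoing bathtub solution. The Green functions thus converge away from the isolated zeros of the limiting Wronskian. This proves Theorem 2(b).

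*Reflection.* The limiting Wronskian does not vanish at real $\omega>0$. For $\omega\ge mB$ this follows from the constancy of $J$. For $\omega<mB$, the real-axis argument of Appendix B applies at $\Lambda=0$. The terms containing $n$ and $\Lambda$ are then absent from (B2). The behaviour $\psi\sim\varrho^{-1/2}e^{i\omega\varrho}$ supplies the required limits at $+\infty$, namely $p\to0$, $\ell_y\to0$ and $\ell|\psi_y|^2+|\psi|^2/\ell\to2|J|$.

By Lemma 2, real frequencies also avoid the exceptional set of Theorem 2(a). So the two lattice amplitudes on the probe ring converge to their bathtub values.

Inside the drive ring, the bathtub response is a multiple of $\psi_h$. The multiple is nonzero for a narrow drive, because the outgoing solution carries flux and so has no zeros. Its ingoing coefficient $a_{\rm in}$ is nonzero because the Wronskian is. Hence $R_h\to R_{\rm db}$.

Finally, in the bathtub $\rho'+\mathbf v\cdot\mathbf u'=i\omega\phi$ and $j_r'=(1-v_r^2)\partial_r\phi+iv_r\varpi\phi$. Equation (7) becomes

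$$|a_{\rm in}|^2\big(|R_{\rm db}|^2-1\big)=I=\pi\omega J=\pi\omega\,(mB-\omega)\,|\psi(-\infty)|^2.$$

This has the sign of $mB-\omega$, which completes the proof of Theorem 3.

## References

[1] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).

[2] M. Visser, Class. Quantum Grav. **15**, 1767 (1998).

[3] S. Basak and P. Majumdar, Class. Quantum Grav. **20**, 3907 (2003).

[4] E. Berti, V. Cardoso, and J. P. S. Lemos, Phys. Rev. D **70**, 124006 (2004).

[5] V. Cardoso, J. P. S. Lemos, and S. Yoshida, Phys. Rev. D **70**, 124032 (2004).

[6] A. Flachi, *Emergence of an acoustic black hole in a lattice model*, arXiv:2610.39369.

[7] A. Flachi, *Shallow-water black holes and lattice superradiance*, arXiv:2611.10539.

[8] A. Flachi, *Engineering a digital acoustic black hole*, arXiv:2611.10540.

[9] M. Ohnawa and M. Suzuki, *Asymptotic stability of transonic steady nozzle flows*, arXiv:2610.33951.

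[10] F. Bouchut, J. Stat. Phys. **95**, 113 (1999).

[11] B. Graille, J. Comput. Phys. **266**, 74 (2014).

[12] F. Dubois, *Simulation of strong nonlinear waves with vectorial lattice Boltzmann schemes*, arXiv:1401.0427.

[13] A. Vasy, Invent. Math. **194**, 381 (2013).

[14] C. M. Warnick, Commun. Math. Phys. **333**, 959 (2015).

[15] S. Dyatlov and M. Zworski, Nonlinearity **28**, 3511 (2015).

[16] J. Galkowski and M. Zworski, *Viscosity limits for 0th order pseudodifferential operators*, arXiv:1912.09840.

[17] C. Coreixas, G. Wissocq, B. Chopard, and J. Latt, *Impact of collision models on the physical properties and the stability of lattice Boltzmann methods*, arXiv:2002.05265.

[18] M. E. Taylor, Commun. Pure Appl. Math. **28**, 457 (1975); *Pseudodifferential Operators* (Princeton University Press, 1981).

[19] D. Sullivan, Invent. Math. **36**, 225 (1976).

[20] F. Finster and J. Smoller, *Error estimates for approximate solutions of the Riccati equation with real or complex potentials*, arXiv:0807.4406.

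[21] J. B. Hartle and D. C. Wilkins, Commun. Math. Phys. **38**, 47 (1974).

[22] C. Canuto, M. Y. Hussaini, A. Quarteroni, and T. A. Zang, *Spectral Methods: Fundamentals in Single Domains* (Springer, 2006).
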